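\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The triple cover of the Suzuki graph is determined by its
intersection array $\{416,315,64,1;1,32,315,416\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1993 Soicher discovered three distance-regular antipodal triple covers
of strongly regular graphs. The two smaller ones are known to be determined
by their intersection arrays. We prove the same for the largest, which has
$5346$ vertices, intersection array $\{416,315,64,1;1,32,315,416\}$ and
automorphism group $3{\cdot}\mathrm{Suz}{:}2$. No assumption is made on
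the folded graph, the local graphs or the automorphisms. Along the way we
show that a strongly regular graph with parameters $(416,100,36,20)$ has
at least $873600$ cliques of size $4$, and that only the $G_2(4)$ graph
attains this bound. It also follows that the Suzuki graph is the only
strongly regular graph with parameters $(1782,416,100,96)$ having a
distance-regular antipodal $r$-cover of diameter $4$ with $r\ge3$.

\bigskip
[Keywords:
distance-regular graph;
strongly regular graph;
antipodal cover;
Suzuki tower]
\end{abstract}

\section{Introduction}

For a vertex $x$ of a connected graph $\Gamma$ of diameter $d$, let
$\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$, and put
$\Gamma(x)=\Gamma_1(x)$. Suppose that for all $i$ and $x$, each vertex of
$\Gamma_i(x)$ has $b_i$ neighbours in $\Gamma_{i+1}(x)$ and $c_i$
neighbours in $\Gamma_{i-1}(x)$, where these numbers depend on $i$ alone.
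Then $\Gamma$ is called \textit{distance-regular}, and
\[ \{b_0,\ldots,b_{d-1};c_1,\ldots,c_d\} \]
is its \textit{intersection array}. A basic question about any such graph
is whether it can be recovered from this array; see \cite{BCN89,vDKT16}.

Soicher \cite{So93} constructed distance-regular antipodal triple covers
with the arrays
\begin{equation}\label{array}
\{416,315,64,1;1,32,315,416\},
\end{equation}
$\{56,45,16,1;1,8,45,56\}$ and $\{32,27,8,1;1,4,27,32\}$. Uniqueness was
established for the second array by Brouwer (see
\cite[Section~3.2.4]{vDKT16}), and for the third by Soicher \cite{So17}.
In each of these two cases the folded graph is a strongly regular graph
known to be determined by its parameters, so the task is to classify the
covers of one explicit graph. In \cite{So17} this is done by computing
with its fundamental group.

The first array has remained open (it is entry A9 of
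\cite[Table~1]{XLK23}), and that approach is not available for it.
Soicher's example is a cover of the Suzuki graph and is locally the
$G_2(4)$ graph. But to our knowledge, neither of these two strongly regular
graphs is known to be determined by its parameters. Our main result,
Theorem~\ref{TH:main}, is that there is nevertheless only one
distance-regular graph with intersection array (\ref{array}).

The closest earlier result is due to Pasechnik \cite{Pa93}, who determined
the connected graphs that are locally the $G_2(4)$ graph. We therefore have
to derive the local structure from the array. In Section~2 we realise the
vertices as vectors in $\mathbb{C}^{66}$ and attach a complex conjugation
to each vertex. In Section~3 we compare the conjugations at the two ends of
an edge, and prove that the common neighbours of the edge form a strongly
regular graph. In Section~4 we show that the corresponding property
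characterises the $G_2(4)$ graph among the graphs with its parameters.
The conclusions are drawn in Section~5. Beyond the published results that
we quote, all of the arguments can be checked by hand.

Several of our tools have precedents. Representing a cover by a matrix of
roots of unity goes back to Godsil and Hensel \cite{GH92}, and the study of
eigenvectors of subconstituents to Cameron, Goethals and Seidel
\cite{CGS78}. Xia, Lee and Koolen \cite{XLK23} combine a multiplicity bound
with the Cauchy--Schwarz inequality to study $\mu$-graphs of antipodal
tight graphs. Bondarenko, Prymak and Radchenko \cite{BPR17} use Euclidean
representations to bound numbers of $4$-cliques and to find subgraphs.
Our conjugations are modelled on the antilinear action of the
transpositions of $\mathrm{Fi}_{24}$ in dimension $783$ (see \cite{No88}),
although we never need them to be automorphisms.

Graphs are finite and simple, and unexplained terminology is that of
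\cite{BCN89}. A set $B$ of vertices is identified with the subgraph it
induces, and $A_B$ and $e(B)$ denote the adjacency matrix and the number of
edges of this subgraph. A \textit{$\mu$-graph} is the set of common
neighbours of two vertices at distance $2$. We abbreviate ``strongly regular
graph with parameters $(v,k,\lambda,\mu)$'' to
$\mathrm{srg}(v,k,\lambda,\mu)$. The all-ones vector and matrix are $\one$
and $J$, and $\omega=e^{2\pi i/3}$. Inner products are linear in the first
argument.

\section{The cover and its complex representation}

In this section and the next, $\Gamma$ is any distance-regular graph with
intersection array (\ref{array}). Thus $\Gamma$ has $5346$ vertices and is
an antipodal triple cover of its folded graph $\Delta$, which is an
$\mathrm{srg}(1782,416,100,96)$. The covering map takes each local graph of
$\Gamma$ isomorphically onto a local graph of $\Delta$. Two vertices of
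$\Gamma$ are at distance $2$ exactly when their images are distinct and
non-adjacent.

The eigenvalues of $\Gamma$ are $416,104,20,-4,-16$, so $\Gamma$ is tight in
the sense of Juri\v{s}i\'c, Koolen and Terwilliger. By their results
\cite{JKT00} (this array is among the examples in their Section~13),
every local graph of $\Gamma$ is an $\mathrm{srg}(416,100,36,20)$, with
spectrum $100^1\,20^{65}\,(-4)^{350}$. In particular, the $\mu$-graphs of
both $\Gamma$ and $\Delta$ are regular of valency $20$.

\begin{lem}\label{LEM:24}
Let $v,w$ be distinct non-adjacent vertices of $\Delta$, and let $\chi$ be
the characteristic vector of $\Delta(v)\cap\Delta(w)$ as a subset of
$\Delta(w)$. Then $(A_{\Delta(w)}+4I)\chi=24\cdot\one$.
\end{lem}

\begin{proof}
The matrix $G=A_{\Delta(w)}+4I-\frac14J$ is positive semidefinite, and
$\chi^TG\chi=96\cdot24-96^2/4=0$. Hence $G\chi=0$.
\end{proof}

Label the fibre over each vertex $v$ of $\Delta$ by the pairs $(v,i)$ with
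$i\in\mathbb{Z}/3\mathbb{Z}$. As in \cite{So17}, each arc $(v,w)$ then
determines a permutation $\rho_{v,w}\in S_3$, with $(v,i)$ adjacent to
$(w,i\rho_{v,w})$. The product of these permutations around any triangle is
the identity.

\begin{lem}\label{LEM:cyclic}
The labels can be chosen so that every $\rho_{v,w}$ is even.
\end{lem}

\begin{proof}
Let $v,w$ be distinct and non-adjacent. For $\pi\in S_3$, let $n(\pi)$ be
the number of common neighbours $u$ of $v$ and $w$ with
$\rho_{v,u}\rho_{u,w}=\pi$. This product is constant on each component of
the $\mu$-graph, so either $n(\pi)=0$ or $n(\pi)\ge21$. An even permutation
$\pi$ and an odd permutation $\pi'$ agree at some point, and no third
permutation agrees with them there. Since $c_2=32$, this gives
$n(\pi)+n(\pi')=32$, so one of the two terms is zero. Hence all the products
$\rho_{v,u}\rho_{u,w}$ have the same parity.

Now fix $v$. Choose the labels so that $\rho_{v,u}=1$ for all
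$u\in\Delta(v)$, and so that each $w\in\Delta_2(v)$ has a neighbour
$u\in\Delta(v)$ with $\rho_{u,w}=1$. Then the arcs inside $\Delta(v)$ carry
the identity, and those between $\Delta(v)$ and $\Delta_2(v)$ carry even
permutations. By Lemma~\ref{LEM:24}, adjacent vertices $w,w'\in\Delta_2(v)$
have a common neighbour $u\in\Delta(v)$, and so
$\rho_{w,w'}=\rho_{w,u}\rho_{u,w'}$ is even.
\end{proof}

\begin{prop}\label{PROP:rep}
The vertices of $\Gamma$ can be identified with vectors in
$V=\mathbb{C}^{66}$ in such a way that the fibres have the form
$\{x,\omega x,\omega^2x\}$, and $\ip{x}{y}=4$, $1$, $0$ or $\omega^{\pm1}$
when $x$ and $y$ are at distance $0$, $1$, $2$ or $3$ respectively.
\end{prop}

\begin{proof}
Use the labels of Lemma~\ref{LEM:cyclic}. Define a Hermitian matrix $S$,
indexed by the vertices of $\Delta$, by setting $S_{vw}=\omega^g$ if $(v,w)$
is an arc with $\rho_{v,w}:i\mapsto i+g$, and $S_{vw}=0$ otherwise. For
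distinct non-adjacent $v,w$ we have
$(S^2)_{vw}=32(1+\omega+\omega^2)=0$. It follows that $S^2=100S+416I$, so
the eigenvalues of $S+4I$ are $108$ and $0$. Its rank is
$4\cdot1782/108=66$. Thus $S+4I$ is the Gram matrix of vectors $f_v\in V$,
and we identify $(v,i)$ with $\omega^if_v$.
\end{proof}

We keep this identification, and write $s(B)$ for the sum of the vectors in
a set $B$ of vertices.

\begin{lem}\label{LEM:frame}
Let $x$ be a vertex of $\Gamma$. Then $\Gamma(x)$ spans $V$, and
\begin{equation}\label{frame}
\sum_{u\in\Gamma(x)}\ip{f}{u}u=24f\qquad\text{for all } f\in x^\perp.
\end{equation}
There is an antilinear involution $\sigma_x$ of $V$ which fixes $x$ and
each of its neighbours, and satisfies
$\ip{\sigma_xf}{\sigma_xg}=\ip{g}{f}$ for all $f,g\in V$.
\end{lem}

\begin{proof}
The Gram matrix of $\Gamma(x)$ is $A_{\Gamma(x)}+4I$, whose non-zero
eigenvalues are $104^1\,24^{65}$. So $\Gamma(x)$ spans $V$, and these are
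also the eigenvalues of the Hermitian operator
$f\mapsto\sum_{u\in\Gamma(x)}\ip{f}{u}u$. We have
\[ \|s(\Gamma(x))-104x\|^2=416\cdot104-2\cdot104\cdot416+4\cdot104^2=0, \]
so this operator maps $x$ to $104x$, and (\ref{frame}) follows. As the Gram
matrix is real, the real span $R$ of $\Gamma(x)$ satisfies $V=R\oplus iR$.
It contains $x$, and we take $\sigma_x$ to be complex conjugation with
respect to $R$.
\end{proof}

\begin{lem}\label{LEM:star}
If $y$ and $z$ are at distance $2$ in $\Gamma$, then $\sigma_yz=\sigma_zy$.
Denoting this vector by $y*z$, we have
\begin{equation}\label{star}
s(\Gamma(y)\cap\Gamma(z))=8(y+z+y*z).
\end{equation}
Moreover, $y*z$ has squared length $4$ and is orthogonal to $y$ and $z$.
Its inner product with $u$ is $\ip{u}{z}$ for $u\in\Gamma(y)$, and
$\ip{u}{y}$ for $u\in\Gamma(z)$.
\end{lem}

\begin{proof}
For $j=0,1,2$, let $s_j$ be the sum of the $u\in\Gamma(y)$ with
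$\ip{z}{u}=\omega^j$. By Lemma~\ref{LEM:24}, $s_0+s_1+s_2$ has inner product
$24$ with every vector of the spanning set $\Gamma(y)$. Together with
(\ref{frame}), this gives
\[ 24y=s_0+s_1+s_2,\quad 24z=s_0+\omega s_1+\omega^2s_2,\quad
24\sigma_yz=s_0+\omega^2s_1+\omega s_2. \]
Adding, we get $s_0=8(y+z+\sigma_yz)$. Since $s_0=s(\Gamma(y)\cap\Gamma(z))$
is symmetric in $y$ and $z$, we have $\sigma_yz=\sigma_zy$. The remaining
statements follow from the properties of $\sigma_y$ and $\sigma_z$.
\end{proof}

\section{The common neighbours of an edge}

The aim of this section is to prove that the common neighbours of an edge of
$\Gamma$ form an $\mathrm{srg}(100,36,14,12)$. We begin with a spectral
criterion.

\begin{lem}\label{LEM:moments}
Let $L$ be a $36$-regular graph on $100$ vertices with no eigenvalue below
$-4$, and let $\theta_1,\ldots,\theta_n$ be the non-zero eigenvalues of
$A_L+4I$ on $\one^\perp$, with multiplicity. Then $\sum\theta_i=360$,
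$\sum\theta_i^2=3600$, and
\begin{gather}
\sum(\theta_i-10)^2=100(n-36),\label{var}\\
\tr A_L^3=14400+\sum\theta_i^3=50400+\sum\theta_i(\theta_i-10)^2.\label{cube}
\end{gather}
In particular, $n\ge36$ and $\tr A_L^3\ge50400$. In each of these
inequalities, equality holds if and only if $L$ is an
$\mathrm{srg}(100,36,14,12)$.
\end{lem}

\begin{proof}
The first two identities express $\tr A_L=0$ and $\tr A_L^2=3600$, and
(\ref{var}) and (\ref{cube}) follow by expanding. Equality in either
inequality means that every $\theta_i$ is $10$, that is, $L$ has spectrum
$36^1\,6^{36}\,(-4)^{63}$. A regular graph has this spectrum precisely when
it is an $\mathrm{srg}(100,36,14,12)$.
\end{proof}

Fix an edge $\{x,y\}$ of $\Gamma$, and put
\[ L=\Gamma(x)\cap\Gamma(y),\qquad X=\Gamma(x)\cap\Gamma_2(y),\qquad
Y=\Gamma(y)\cap\Gamma_2(x). \]
Then $|X|=|Y|=315$, and Lemma~\ref{LEM:moments} applies to $L$, because
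$A_L+4I$ is its Gram matrix. Let $n$ and the $\theta_i$ be as in that lemma.
For $z\in X$, write $P_z=\Gamma(z)\cap L$ and $Q_z=\Gamma(z)\cap Y$. For
$u\in Y$, write $P_u=\Gamma(u)\cap L$ and $Q_u=\Gamma(u)\cap X$. Thus
\[ \Gamma(y)\cap\Gamma(z)=\{x\}\cup P_z\cup Q_z,\qquad
\Gamma(x)\cap\Gamma(u)=\{y\}\cup P_u\cup Q_u, \]
where the sets $P_z,P_u$ have size $20$ and the sets $Q_z,Q_u$ have size
$11$.

Let $U$ be the subspace of $V$ spanned by $x$, $y$ and $L$. We have
$s(L)=20(x+y)$, since the difference has squared length
$4000-8000+4000=0$. The linear combinations of $L$ with coefficient sum zero
form a space of dimension $n$ orthogonal to $x$ and $y$. Hence
$\dim U=n+2$, and $W=U^\perp$ has dimension $64-n$. Write $f'$ for the
orthogonal projection of $f\in V$ onto $W$. By (\ref{frame}),
$\sum_{z\in X}\ip{f}{z'}z'=24f$ for $f\in W$, and likewise for $Y$. So for
every linear map $B:W\to W$,
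\begin{equation}\label{HS}
\sum_{z\in X}\|Bz'\|^2=\sum_{u\in Y}\|Bu'\|^2=24\tr B^*B.
\end{equation}

The map $Z=\sigma_y\sigma_x$ is linear and unitary. It is the identity on
$U$, and so preserves $W$. Also,
\[ Zz=y*z\quad(z\in X),\qquad Z^{-1}u=x*u\quad(u\in Y). \]
Let $\zeta_1,\ldots,\zeta_{64-n}$ be the eigenvalues of $Z$ on $W$, and put
$\kappa_i=|1+\zeta_i|^2$.

\begin{lem}\label{LEM:37}
We have $\sum\kappa_i=151-4n$. Consequently $n$ is $36$ or $37$.
\end{lem}

\begin{proof}
For $z\in X$ we have $0=\ip{Zz}{z}=4-\|z'\|^2+\ip{Zz'}{z'}$, and therefore
$\|(I+Z)z'\|^2=4\|z'\|^2-8$. Summing over $X$ and using (\ref{HS}) gives
$24\sum\kappa_i=96(64-n)-8\cdot315$.
\end{proof}

To exclude $n=37$, we estimate in two ways the quantity
\[ \Theta=\sum_{u\in Y}\re\ip{Zs(Q_u)}{s(Q_u)}. \]
Both estimates involve the number $m=\sum_{u\in Y}m_u$, where $m_u$ counts
the ordered pairs of distinct non-adjacent vertices in $Q_u$.

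\begin{lem}\label{LEM:m}
Suppose $n=37$. Then every eigenvalue of $A_L$ on $\one^\perp$ is at most
$8$, and $m\le10479$.
\end{lem}

\begin{proof}
Let $\phi\perp\one$ be a unit eigenvector of $A_L$ with eigenvalue $\eta$.
Regard $\phi$ as a function on $\Delta$ supported on the image of $L$. Since
$A_\Delta^2=4A_\Delta+320I+96J$, we have $\|A_\Delta\phi\|^2=320+4\eta$.
The adjacency matrix $A$ of a local graph satisfies $A^2=16A+80I+20J$, so
the restrictions of $A_\Delta\phi$ to the neighbourhoods of the images of
$x$ and $y$ each have squared length $80+16\eta$. Its restriction to their
intersection has squared length $\eta^2$. Thus
\[ 320+4\eta\ge2(80+16\eta)-\eta^2, \]
that is, $(\eta-8)(\eta-20)\ge0$. By (\ref{var}) every $\theta_i$ is at most
$20$, so $\eta\le16$, and hence $\eta\le8$. Now $\theta_i\le12$ for all $i$,
and therefore
\begin{equation}\label{third}
0\le\sum_{i=1}^{37}(12-\theta_i)(\theta_i-\tfrac{17}{2})^2
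=37029-\sum\theta_i^3.
\end{equation}

Let $u\in Y$. In the $20$-regular graph $\{y\}\cup P_u\cup Q_u$, the
neighbours of $y$ are the vertices of $P_u$. Counting the edges between
$P_u$ and $Q_u$ from both sides gives $380-2e(P_u)=220-2e(Q_u)$. Hence
\[ m_u=110-2e(Q_u)=270-2e(P_u). \]
Two adjacent vertices of $L$ have $36$ common neighbours in $\Gamma(y)$.
One of these is $x$, and the others lie in $L\cup Y$. Summing over the $3600$
arcs of $L$, we get $\sum_{u\in Y}2e(P_u)=35\cdot3600-\tr A_L^3$. By
(\ref{cube}) and (\ref{third}),
\[ m=\tr A_L^3-40950=\sum\theta_i^3-26550\le10479. \qedhere\]
\end{proof}

\begin{lem}\label{LEM:lower}
If $n=37$, then $\Theta\ge39550-m$.
\end{lem}

\begin{proof}
Let $u\in Y$ and $b_u=s(Q_u)$. As $Q_u\subseteq\Gamma(x)$, we have
$\|b_u\|^2=44+2e(Q_u)=154-m_u$. By (\ref{star}),
\[ b_u=8(x+u+Z^{-1}u)-y-s(P_u), \]
so $b_u'=8(I+Z^{-1})u'$. Since $Z-I$ vanishes on $U$, and
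$|\zeta_i-1|^2=4-\kappa_i$, equation (\ref{HS}) yields
\[ \sum_{u\in Y}\|(Z-I)b_u\|^2=64\cdot24\sum\kappa_i(4-\kappa_i). \]
There are $27$ numbers $\kappa_i$, and their sum is $3$. So
$\sum\kappa_i^2\ge1/3$, and the right-hand side is at most
$1536\cdot35/3=17920$. Finally,
$\re\ip{Zb_u}{b_u}=\|b_u\|^2-\frac12\|(Z-I)b_u\|^2$, whence
$\Theta\ge315\cdot154-m-8960$.
\end{proof}

\begin{lem}\label{LEM:upper}
If $n=37$, then $\Theta\le2.1\,m+6930$.
\end{lem}

\begin{proof}
For $z,w\in X$, put $\nu(z,w)=|Q_z\cap Q_w|$. Expanding the definition of
$\Theta$, we have
\[ \Theta=\sum_{z\in X}\Theta_z,\qquad
\Theta_z=\sum_{w\in X}\nu(z,w)\re\ip{y*z}{w}. \]
By Lemma~\ref{LEM:star}, the terms of $\Theta_z$ with $w$ equal or adjacent
to $z$ vanish. From now on $w$ ranges over $X\cap\Gamma_2(z)$. Put
$N_z=\sum_w\nu(z,w)$, so that $\sum_{z\in X}N_z=m$. As $315\cdot22=6930$, it
suffices to show that
\begin{equation}\label{local}
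\Theta_z\le2.1\,N_z+22.
\end{equation}
Fix $z$, and write $v=y*z$, $N=N_z$ and $\nu_w=\nu(z,w)$. Note that
$\nu_w\le11$.

Suppose first that $\nu_w\le10$ for all $w$. The vector
$x_0=x-\frac14(y+z)$ has squared length $7/2$. The vector $v$ and all the
vectors $w$ are orthogonal to $y$ and $z$, and have inner product $1$ with
$x$, hence with $x_0$. So projecting them onto $x_0^\perp$ lowers all their
inner products by $2/7$. Denote the projections by $\hat v$ and $\hat w$.
These have squared length $26/7$. Distinct $w_1,w_2$ lie in $\Gamma(x)$, so
$\ip{\hat w_1}{\hat w_2}\le5/7$. Therefore
\[ \Bigl\|\sum_w\nu_w\hat w\Bigr\|^2\le\tfrac57N^2+3\sum_w\nu_w^2
\le\tfrac57N^2+30N, \]
and the Cauchy--Schwarz inequality gives
\[ 7\Theta_z-2N=7\re\Bigl\langle\hat v,\sum_w\nu_w\hat w\Bigr\rangle
\le\sqrt{130N^2+5460N}\le12.7\,N+154. \]
The last step holds because $31.29N^2-1548.4N+23716$ has negative
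discriminant. This proves (\ref{local}) in this case.

Now suppose $\nu_w=11$ for some $w$, so that $Q_z=Q_w$. Let $\chi_z$ and
$\chi_w$ be the characteristic vectors of $P_z$ and $P_w$ in $L$. Taking the
inner product of (\ref{star}) with $a\in L$, we obtain
\[ 1+\bigl((A_L+4I)\chi_z\bigr)(a)+\ip{s(Q_z)}{a}=8+16\chi_z(a). \]
The same equation holds for $w$, so $(A_L-12I)(\chi_z-\chi_w)=0$. By
Lemma~\ref{LEM:m}, $12$ is not an eigenvalue of $A_L$, and so $P_z=P_w$.
Thus $\Gamma(y)\cap\Gamma(z)=\Gamma(y)\cap\Gamma(w)$, and (\ref{star}) gives
$z+v=w+y*w$. Taking the inner product with $w$ shows that $\ip{v}{w}=4$,
which forces $v=w$. Every other vertex of $X$ therefore has inner product
$0$ or $1$ with $v$, and $\Theta_z\le44+(N-11)$. Since $N\ge11$, this again
implies (\ref{local}).
\end{proof}

\begin{theorem}\label{TH:edge}
In a distance-regular graph with intersection array (\ref{array}), the
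common neighbours of any edge form an $\mathrm{srg}(100,36,14,12)$.
\end{theorem}

\begin{proof}
If $n=37$, then Lemmas~\ref{LEM:lower} and~\ref{LEM:upper} give
$3.1\,m\ge32620$, so $m>10522$. This contradicts Lemma~\ref{LEM:m}. Hence
$n=36$ by Lemma~\ref{LEM:37}, and Lemma~\ref{LEM:moments} applies.
\end{proof}

\section{On the strongly regular graphs with parameters $(416,100,36,20)$}

The \textit{co-Heawood graph} is the bipartite graph on the points and lines
of the Fano plane in which adjacency means non-incidence. The
\textit{Suzuki tower} consists of this graph, the $U_3(3)$ graph, the
Hall--Janko graph, the $G_2(4)$ graph and the Suzuki graph. They have $14$,
$36$, $100$, $416$ and $1782$ vertices, and each is the local graph of the
next. We shall use the following known results.

\begin{theorem}\label{TH:tower}
\textup{(i) (Brouwer, Fon-Der-Flaass and Shpectorov \cite{BFS93})}
There are exactly three connected graphs that are locally the co-Heawood
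graph. They have $36$, $48$ and $108$ vertices, and the first is the
$U_3(3)$ graph.

\textup{(ii) (Pasechnik \cite{Pa93})}
A connected graph that is locally the $U_3(3)$ graph is the Hall--Janko
graph. A connected graph that is locally the Hall--Janko graph is the
$G_2(4)$ graph. A connected graph that is locally the $G_2(4)$ graph is
either the Suzuki graph or its triple cover constructed in \cite{So93}.
\end{theorem}

Until the end of the proof of Theorem~\ref{TH:G24}, let $\Lambda$ be an
$\mathrm{srg}(416,100,36,20)$ in which every local graph is an
$\mathrm{srg}(100,36,14,12)$. We do not assume that $\Lambda$ is a local
graph of $\Gamma$. The matrix $A_\Lambda+4I$ is positive semidefinite, and
we identify the vertices of $\Lambda$ with real vectors having this Gram
matrix.

\begin{lem}\label{LEM:36}
The common neighbours of any edge of $\Lambda$ form an
$\mathrm{srg}(36,14,4,6)$.
\end{lem}

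\begin{proof}
Let $\{y,z\}$ be an edge. Then $T=\Lambda(y)\cap\Lambda(z)$ is a
$14$-regular graph on $36$ vertices. For a set $B$ of vertices, let $U_B$ be
the space of linear combinations of $B$ with coefficient sum zero. The
dimension of $U_T$ is the number of non-zero eigenvalues of $A_T+4I$ on
$\one^\perp$. These eigenvalues have sum $126$, and their squares have sum
$756$. So $\dim U_T\ge126^2/756=21$, with equality only if they are all $6$.
In that case $T$ has spectrum $14^1\,2^{21}\,(-4)^{14}$, as required. It
therefore suffices to prove that $\dim U_T<22$.

Let $\Pi_y$ and $\Pi_z$ be the orthogonal projections onto $U_{\Lambda(y)}$
and $U_{\Lambda(z)}$. Both spaces contain $U_T$, so
$\dim U_T\le\tr\Pi_y\Pi_z$. Subtract from the vectors $a\in\Lambda(y)$ their
mean. The resulting vectors $\tilde a$ span $U_{\Lambda(y)}$, and the only
non-zero eigenvalue of their Gram matrix is $10$. Hence
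$\sum\tilde a\tilde a^T=10\Pi_y$, and similarly for $z$. It follows that
$100\tr\Pi_y\Pi_z$ is the sum of the squares of the entries of
\[ (I-J/100)R(I-J/100),\qquad\text{where }
R=\bigl(\ip{a}{b}\bigr)_{a\in\Lambda(y),\,b\in\Lambda(z)}. \]
The row of $R$ indexed by $z$ has sum $100$, the $36$ rows indexed by $T$
have sum $40$, and the other $63$ rows have sum $20$. These sums total
$2800$, and their squares total $92800$. The same is true of the columns.
The non-zero entries of $R$ are thus $36$ fours and $2656$ ones, and their
squares total $3232$. Hence
\[ 100\tr\Pi_y\Pi_z=3232-2\cdot\frac{92800}{100}+\frac{2800^2}{100^2}=2160, \]
and $\dim U_T\le21.6$.
\end{proof}

\begin{lem}\label{LEM:octa}
Let $\{a,u\}$ be an edge of $\Lambda$, and let $b$ be a vertex adjacent to
neither $a$ nor $u$. Then the common neighbours of $a,u,b$ form an
octahedron $K_{2,2,2}$.
\end{lem}

\begin{proof}
Let $M$ be a strongly regular induced subgraph of $\Lambda$ with valency
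$k$ and other eigenvalues $\eta$ and $-4$. Suppose $b\notin M$, and let
$\chi$ be the characteristic vector of the $t$ neighbours of $b$ in $M$. If
$A_M\phi=-4\phi$, then $\sum_{c\in M}\phi(c)c=0$, and taking the inner
product with $b$ shows that $\phi\perp\chi$. Therefore
\[ (A_M-\eta I)\chi=\frac{(k-\eta)t}{|M|}\,\one, \]
and each vertex of $M\setminus\Lambda(b)$ has $(k-\eta)t/|M|$ neighbours in
$M\cap\Lambda(b)$.

Let $K$ be the set of common neighbours of $a,u,b$. Taking $M=\Lambda(a)$,
with $(k,\eta,t)=(36,6,20)$, we find that $|K|=6$. For $y\in K$, take
$M=\Lambda(a)\cap\Lambda(y)$. By Lemma~\ref{LEM:36} we have
$(k,\eta,t)=(14,2,12)$, so $a,u,b,y$ have $4$ common neighbours. Thus $K$ is
a $4$-regular graph on $6$ vertices.
\end{proof}

We can now determine the $\mu$-graphs. Call two distinct vertices of a graph
\textit{twins} if they have the same neighbours.

\begin{lem}\label{LEM:mu}
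Each $\mu$-graph of $\Lambda$ is obtained from the line graph of $K_5$ by
replacing every vertex with a pair of twins. In particular, it has no
$5$-clique, and each of its triangles has $0$ or $2$ common neighbours in it.
\end{lem}

\begin{proof}
Let $y,z$ be distinct non-adjacent vertices, and let
$P=\Lambda(y)\cap\Lambda(z)$. Then $P$ has $20$ vertices and is $12$-regular.
By Lemma~\ref{LEM:36}, each of its edges lies in $6$ triangles of $P$. Fix
$b\in P$, let $Q$ be the set of the $7$ other vertices of $P$ not adjacent
to $b$, and let $H$ be the complement of the graph $Q$. Each neighbour of
$b$ in $P$ has $12-1-6=5$ neighbours in $Q$. So $2e(Q)=7\cdot12-60=24$, and
$H$ has $9$ edges.

Let $a,u$ be distinct vertices that are non-adjacent in $H$. The octahedron
of Lemma~\ref{LEM:octa} contains the non-adjacent vertices $y$ and $z$, so
its other four vertices lie in $P$. Of the six common neighbours of $a$ and
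$u$ in $P$, exactly four are therefore adjacent to $b$, and two lie in $Q$.
Also, exactly $20-(12+12-6)=2$ vertices of $P$ are adjacent to neither $a$
nor $u$, and $b$ is one of them. In terms of $H$, these two facts say that
\begin{equation}\label{H}
|H(a)\cup H(u)|=3,\qquad |H(a)\cap H(u)|\le1.
\end{equation}

Suppose $H$ has no vertex of degree $6$. By (\ref{H}) all its degrees are at
most $3$, and since it has $9$ edges, some vertex $a$ has degree $3$. Again
by (\ref{H}), each vertex not adjacent to $a$ in $H$ has all its neighbours
in $H(a)$. So all $9$ edges meet $H(a)$, which must therefore be a coclique
of three vertices of degree $3$. Any two of these violate (\ref{H}). Hence
$H$ has a vertex of degree $6$. It has only one, since two would require
$11$ edges. This means that $b$ has exactly one twin in $P$.

Identifying twins, we obtain a $6$-regular graph on $10$ vertices with each
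edge in $3$ triangles. Its complement is a cubic graph on $10$ vertices in
which any two non-adjacent vertices have exactly one common neighbour, and
so is the Petersen graph. The complement of the Petersen graph is the line
graph of $K_5$. It has no $5$-clique, and each of its triangles has at most
one common neighbour.
\end{proof}

\begin{lem}\label{LEM:14}
The common neighbours of any triangle of $\Lambda$ form a co-Heawood graph.
\end{lem}

\begin{proof}
Let $N$ be the set of common neighbours of a triangle $D$. By
Lemma~\ref{LEM:36}, $N$ is a $4$-regular graph on $14$ vertices. By
Lemma~\ref{LEM:mu}, any two non-adjacent vertices of $N$ have $0$ or $2$
common neighbours in $N$.

Suppose $D'$ is a triangle in $N$, so that $F=D\cup D'$ is a $6$-clique. A
vertex outside $F$ cannot have exactly five neighbours in $F$, by
Lemma~\ref{LEM:mu}, or exactly four, by Lemma~\ref{LEM:octa}. So a vertex of
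$N\setminus D'$ with a neighbour in $D'$ is adjacent to all of $D'$. There
are two such vertices, and having three common neighbours in $N$, they are
adjacent. Thus every component of $N$ containing a triangle is a $K_5$. A
triangle-free component has at least $1+4+6$ vertices. As $|N|=14$, we
conclude that $N$ is connected and triangle-free.

Choose a vertex $\infty$ of $N$, with neighbours $1,2,3,4$, and write $ij$
for the second common neighbour of $i$ and $j$. Let
$\{i,j,k,l\}=\{1,2,3,4\}$. The vertices $ij$ and $ik$ are non-adjacent,
since $N$ has no triangle. So are $ij$ and $kl$, since otherwise $ij$ and
$k$ would have just one common neighbour. Hence $12$ edges join the six
vertices $ij$ to the three remaining vertices, and each of the latter is
adjacent to four of the $ij$. These four pairs cover each of $1,2,3,4$
either twice or not at all, so they form a $4$-cycle on $\{1,2,3,4\}$. The
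three $4$-cycles obtained are distinct, since no two vertices have four
common neighbours, and $K_4$ has only three $4$-cycles. Thus $N$ is
determined up to isomorphism. The co-Heawood graph has all the properties
we have used, so it is isomorphic to $N$.
\end{proof}

\begin{theorem}\label{TH:G24}
An $\mathrm{srg}(416,100,36,20)$ in which every local graph is an
$\mathrm{srg}(100,36,14,12)$ is isomorphic to the $G_2(4)$ graph.
\end{theorem}

\begin{proof}
By Lemmas~\ref{LEM:36} and~\ref{LEM:14}, the common neighbours of an edge of
$\Lambda$ form a connected graph on $36$ vertices which is locally the
co-Heawood graph. By Theorem~\ref{TH:tower}(i), this is the $U_3(3)$ graph.
By Theorem~\ref{TH:tower}(ii), each local graph of $\Lambda$ is the
Hall--Janko graph, and then $\Lambda$ is the $G_2(4)$ graph.
\end{proof}

\begin{cor}
Every $\mathrm{srg}(416,100,36,20)$ has at least $873600$ cliques of size
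$4$, with equality if and only if it is the $G_2(4)$ graph.
\end{cor}

\begin{proof}
By interlacing, Lemma~\ref{LEM:moments} applies to each local graph. So each
local graph has at least $50400/6=8400$ triangles, with equality precisely
when it is an $\mathrm{srg}(100,36,14,12)$. Since $416\cdot8400/4=873600$,
the result follows from Theorem~\ref{TH:G24}.
\end{proof}

\section{On the antipodal covers of strongly regular graphs with parameters
$(1782,416,100,96)$}

We now have everything needed for our main result.

\begin{theorem}\label{TH:main}
Every distance-regular graph with intersection array
\[ \{416,315,64,1;1,32,315,416\} \]
is isomorphic to Soicher's triple cover of the Suzuki graph.
\end{theorem}

\begin{proof}
Let $\Gamma$ be such a graph. Each local graph of $\Gamma$ is an
$\mathrm{srg}(416,100,36,20)$, and by Theorem~\ref{TH:edge} it satisfies the
hypothesis of Theorem~\ref{TH:G24}. So $\Gamma$ is locally the $G_2(4)$
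graph. As $\Gamma$ is connected and has $5346$ vertices,
Theorem~\ref{TH:tower}(ii) identifies it as the triple cover.
\end{proof}

With the results of Brouwer and Soicher recalled in the introduction, this
shows that all three graphs of \cite{So93} are determined by their
intersection arrays. We also obtain a characterisation of the Suzuki graph.

\begin{cor}
If an $\mathrm{srg}(1782,416,100,96)$ has a distance-regular antipodal
$r$-cover of diameter $4$ with $r\ge3$, then it is the Suzuki graph, $r=3$,
and the cover is isomorphic to Soicher's.
\end{cor}

\begin{proof}
The cover has intersection array
\[ \{416,315,96(r-1)/r,1;1,96/r,315,416\}. \]
Its distinct eigenvalues do not depend on $r$, so it is an antipodal tight
graph whose local graphs have non-trivial eigenvalues $p=20$ and $-q=-4$.
Xia, Lee and Koolen \cite[Section~3]{XLK23} prove that an antipodal tight
$r$-cover of diameter $4$ satisfies $r\le(p+q^3)/(p+q)$. Here this bound is
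$7/2$, so $r=3$ and Theorem~\ref{TH:main} applies.
\end{proof}

Our methods do not decide whether there is a double cover, with intersection
array $\{416,315,48,1;1,48,315,416\}$ (entry B13 of \cite[Table~1]{XLK23}).
In that case the representation is real, and the conjugations $\sigma_x$
carry no information.

\begin{thebibliography}{99}

\bibitem{BPR17}
A.~V. Bondarenko, A. Prymak and D. Radchenko,
Non-existence of $(76,30,8,14)$ strongly regular graph,
\textit{Linear Algebra Appl.} \textbf{527} (2017), 53--72.

\bibitem{BCN89}
A.~E. Brouwer, A.~M. Cohen and A. Neumaier,
\textit{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{BFS93}
A.~E. Brouwer, D.~G. Fon-Der-Flaass and S.~V. Shpectorov,
Locally co-Heawood graphs, in: \textit{Finite Geometry and Combinatorics},
London Math. Soc. Lecture Note Ser. \textbf{191},
Cambridge University Press, 1993, pp.~59--68.

\bibitem{CGS78}
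P.~J. Cameron, J.-M. Goethals and J.~J. Seidel,
Strongly regular graphs having strongly regular subconstituents,
\textit{J. Algebra} \textbf{55} (1978), 257--280.

\bibitem{vDKT16}
E.~R. van Dam, J.~H. Koolen and H. Tanaka,
Distance-regular graphs,
\textit{Electron. J. Combin.} (2016), Dynamic Survey DS22.

\bibitem{GH92}
C.~D. Godsil and A.~D. Hensel,
Distance regular covers of the complete graph,
\textit{J. Combin. Theory Ser. B} \textbf{56} (1992), 205--238.

\bibitem{JKT00}
A. Juri\v{s}i\'c, J. Koolen and P. Terwilliger,
Tight distance-regular graphs,
\textit{J. Algebraic Combin.} \textbf{12} (2000), 163--197.

\bibitem{No88}
S.~P. Norton, On the group $\mathrm{Fi}_{24}$,
\textit{Geom. Dedicata} \textbf{25} (1988), 483--501.

\bibitem{Pa93}
D.~V. Pasechnik,
Geometric characterization of graphs from the Suzuki chain,
\textit{European J. Combin.} \textbf{14} (1993), 491--499.

\bibitem{So93}
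L.~H. Soicher, Three new distance-regular graphs,
\textit{European J. Combin.} \textbf{14} (1993), 501--505.

\bibitem{So17}
L.~H. Soicher,
The uniqueness of a distance-regular graph with intersection array
$\{32,27,8,1;1,4,27,32\}$ and related results,
\textit{Des. Codes Cryptogr.} \textbf{84} (2017), 101--108.

\bibitem{XLK23}
Z.-J. Xia, J.-H. Lee and J.~H. Koolen,
A new feasibility condition for the AT4 family,
\textit{Electron. J. Combin.} \textbf{30}(2) (2023), Paper P2.7.

\end{thebibliography}

\end{document}
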